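\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{(A\arabic{assumption})}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\bB}{\mathbf B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of weak convergence in the multivariate\\
varying coefficient model for functional responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu, Li and Kong (2012) established the weak convergence, bias and variance
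of the local linear estimator in a varying coefficient model with several
functional responses. We give a short proof of their theorem. The estimator
is a scalar smoother applied to pointwise least squares estimates, and a
single second moment inequality controls both the random grid and the
measurement errors. The proof uses no truncation, exponential inequality,
chaining or central limit theorem for triangular arrays. It needs only two
moments of the errors and a weaker bandwidth condition. We also show that
continuity of the covariance function, which the original theorem leaves
implicit, is necessary.
\end{abstract}

\section{Introduction}\label{sec1}

Imaging studies often record several curves per subject on one common grid,
such as diffusion properties along a white matter tract. To relate these
curves to covariates, Zhu, Li and Kong \cite{ZLK} introduced the
\emph{multivariate varying coefficient model}
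\begin{equation}\label{model}
 y_{ij}(s)=\bx_i^TB_j(s)+\eta_{ij}(s)+\varepsilon_{ij}(s),
 \qquad i=1,\ldots,n,\quad j=1,\ldots,J.
\end{equation}
Here $\bx_i\in\mathbb R^p$ holds the covariates of subject $i$,
$B_j\colon[0,1]\to\mathbb R^p$ is unknown, $\eta_{ij}$ is a random curve and
$\varepsilon_{ij}$ is measurement error. The responses are observed on a grid
$\cS=\{s_1,\ldots,s_M\}$. The main result of \cite{ZLK}, its Theorem~1, is a
functional central limit theorem for the local linear estimator of
$B_1,\ldots,B_J$, with formulas for the bias and variance. The global test and
the simultaneous confidence bands of that paper depend on it. Its proof
rests on five lemmas established in a supplement, and on a three-term
expansion of the smoothed curves around kernel integrals.

Related theorems are known for mean functions on fixed grids. Degras
\cite{Degras} treated H\"older continuous curves with Gaussian errors. He also
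remarked that without normality his condition on the bandwidth $h$ becomes
$M^{1/2}h\to\infty$. Berger, Hermann and Holzmann \cite{BHH} treated general
linear smoothers. They applied Pollard's functional central limit theorem to
the triangular array of smoothed curves, and Dudley's entropy bound to
sub-Gaussian errors. The simplest argument we know of is the recent one of
Wilk and Holzmann \cite{WH}. They let the smoother act on the normalized
average of the curves, so that the limit theorem for the unsmoothed curves
suffices; a similar device occurs for smoothed empirical processes in
van der Vaart \cite{vdV}. Their proof still relies on a sharp uniform bound
for sub-Gaussian errors and on properties of the weights for a fixed grid,
verified in \cite{BHH}. Model (\ref{model}), as studied in \cite{ZLK}, has a
random grid and errors with only finitely many moments.

In this paper, we show that no sharp uniform bound is needed. The bandwidth
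condition of \cite{ZLK} already forces $Mh^2\to\infty$. In that range the grid
and the errors can both be handled by the inequality
$\sup f^2\le\|f\|_2\|f'\|_2$, whose right-hand side is controlled by adding
variances. This one estimate replaces the uniform bounds for kernel sums in
the earlier proofs. The curves $\eta_{ij}$ are then handled as in \cite{WH},
after writing the estimator in the two-step form of Fan and Zhang \cite{FZ}.
The inequality is the classical Sobolev (Agmon) inequality on the line, and
bounds of this kind are familiar for smoothing splines \cite{EL}. The idea
that second moments give uniform consistency when $Mh^2\to\infty$ goes back to
the Fourier arguments of Parzen \cite{Parzen} and Bierens \cite{Bierens}. Our
contribution is to combine these tools into a complete short proof of the
theorem of \cite{ZLK}.

Section~\ref{sec2} describes the estimator and its two-step form.
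Section~\ref{sec3} states the assumptions and the theorem, and compares them
with those of \cite{ZLK}. The Appendix contains the whole proof.

\section{Estimation procedure}\label{sec2}

Write $\eta_i=(\eta_{i1},\ldots,\eta_{iJ})^T$,
$\varepsilon_i=(\varepsilon_{i1},\ldots,\varepsilon_{iJ})^T$ and
$\bX=(\bx_1,\ldots,\bx_n)$. The subjects $(\bx_i,\eta_i,\varepsilon_i)$ are
independent and identically distributed, and independent of $\cS$. Given
$\bx_i$, the processes $\eta_i$ and $\varepsilon_i$ are independent and
centered, $\eta_i$ has covariance function
$\Sigma_\eta(s,t)=(\Sigma_{\eta,jj'}(s,t))$, and $\varepsilon_{ij}(s)$ has
variance $\sigma_j^2(s)$. Also given $\bx_i$, the errors $\varepsilon_i(s)$
and $\varepsilon_i(t)$ are independent for $s\ne t$; pairwise independence
is enough.

Fix $j$, a kernel $K$ and a bandwidth $h=h_j$, and put
$t_m=t_m(s)=(s_m-s)/h$. The local linear estimator $\hat B_j(s)$ is the first
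member of the pair $(a,b)\in\mathbb R^p\times\mathbb R^p$ that minimizes
\begin{equation}\label{ls}
 \sum_{i=1}^n\sum_{m=1}^M
 \bigl[y_{ij}(s_m)-\bx_i^T(a+bt_m)\bigr]^2K(t_m).
\end{equation}
Let $g_k(t)=t^kK(t)$. For a scalar or vector function $f$, define
\[
 T_kf(s)=\frac1{Mh}\sum_{m=1}^Mg_k(t_m)f(s_m),\qquad
 \hat u_k=T_k1,\qquad \hat D=\hat u_0\hat u_2-\hat u_1^2 .
\]
Let $\hat\Omega=n^{-1}\sum_i\bx_i\bx_i^T$, and let
$\tilde B_j(s_m)=(n\hat\Omega)^{-1}\sum_i\bx_iy_{ij}(s_m)$ be the least
squares estimate at $s_m$. We will see that, with probability tending to
one, $\hat\Omega$ is invertible and $\hat D>0$ on $[0,1]$. Off this event the
estimator may be defined arbitrarily.

Multiplied by $(nMh\,\hat\Omega)^{-1}$, the normal equations of (\ref{ls})
read $\hat u_ka+\hat u_{k+1}b=T_k\tilde B_j$ for $k=0,1$. Hence
$\hat B_j=L\tilde B_j$, where
\begin{equation}\label{L}
 Lf=\frac{\hat u_2T_0f-\hat u_1T_1f}{\hat D}=\sum_{m=1}^Mw_mf(s_m),
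 \qquad
 w_m(s)=\frac{K(t_m)\,[\hat u_2(s)-\hat u_1(s)t_m]}{Mh\,\hat D(s)} .
\end{equation}
The weights depend on the data only through $\cS$ and vanish when
$|s_m-s|>h$. By direct substitution,
\begin{equation}\label{moments}
 \sum_mw_m=1,\qquad \sum_mw_mt_m=0,\qquad
 \sum_mw_mt_m^2=\frac{\hat u_2^2-\hat u_1\hat u_3}{\hat D}.
\end{equation}
Inserting (\ref{model}) into $\tilde B_j$ gives the exact decomposition
\begin{equation}\label{decomp}
 \sqrt n\,(\hat B_j-LB_j)=\hat\Omega^{-1}(LZ_j+Le_j),
\end{equation}
where $Z_j(s)=n^{-1/2}\sum_i\bx_i\eta_{ij}(s)$ and
$e_j(s)=n^{-1/2}\sum_i\bx_i\varepsilon_{ij}(s)$.

\section{Asymptotic properties}\label{sec3}

The grid size $M$ and the bandwidths are nonrandom and depend on $n$, and
limits are taken as $n\to\infty$. Let $\bB=[B_1,\ldots,B_J]$ and
$\mathbf H=\diag(h_1,\ldots,h_J)$. Dots denote derivatives, and $\vect$ stacks
columns. Put $u_k(K)=\int g_k$ and
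\[
 u_k(s,h)=\frac1h\int_0^1g_k\Bigl(\frac{u-s}h\Bigr)du,\qquad
 r(s,h)=\frac{u_2^2-u_1u_3}{u_0u_2-u_1^2}(s,h).
\]
As in \cite{ZLK}, the bias involves the matrix
$\mathbf U_2(s)=\diag(r(s,h_1),\ldots,r(s,h_J))$. For a symmetric density $K$
on $[-1,1]$, we have $r(s,h)=u_2(K)$ whenever $h\le s\le1-h$.

\subsection{Assumptions}

\begin{assumption}\label{A1}
For each $j$, $\bar\sigma_j^2=M^{-1}\sum_m\sigma_j^2(s_m)=O_p(1)$.
\end{assumption}

\begin{assumption}\label{A2}
For each $j$ and $l$, the class $\{x_{1l}\eta_{1j}(s):s\in[0,1]\}$ is Donsker.
\end{assumption}

\begin{assumption}\label{A3}
The matrix $\Omega_X=E[\bx_1\bx_1^T]$ is finite and positive definite.
\end{assumption}

\begin{assumption}\label{A4}
For a positive continuous density $\pi$ on $[0,1]$, either the $s_m$ are
independent draws from $\pi$, or $\int_0^{s_m}\pi=m/M$ for all $m$.
\end{assumption}

\begin{assumption}\label{A5}
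The kernel $K$ is a symmetric Lipschitz density on $\mathbb R$ that vanishes
outside $[-1,1]$. There is $c_0>0$ such that $\mu_0\mu_2-\mu_1^2\ge c_0$ on
$[0,1]$ for all small $h$, where
$\mu_k(s)=h^{-1}\int_0^1g_k((u-s)/h)\pi(u)\,du$.
\end{assumption}

\begin{assumption}\label{A6}
Each $B_j$ is twice continuously differentiable on $[0,1]$.
\end{assumption}

\begin{assumption}\label{A7}
For each $j$, $h_j\to0$ and $Mh_j^2\to\infty$.
\end{assumption}

\begin{assumption}\label{A8}
The function $\Sigma_\eta$ is continuous on $[0,1]^2$.
\end{assumption}

\begin{Remark}
Assumptions \ref{A1}--\ref{A7} follow, in order, from Assumptions (C1)--(C7)
of \cite{ZLK}. In particular, (C1) bounds a moment of order $q>4$, (C2)
includes two further Donsker conditions, and (C3) bounds the covariates.
Assumption \ref{A4} covers both the random grid (C4) and the fixed grid (C4b).
Assumption (C7) includes $h_j\to0$ and $h_j^{-1}|\log h_j|^\alpha\le M^\alpha$,
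where $\alpha=1-2/q_1$ for some $q_1\in(2,4)$. Since $0<\alpha<1/2$, for
large $n$ this gives
\[
 Mh_j^2\ge M^{1-2\alpha}\to\infty .
\]
Assumption \ref{A8} appears in Section~2.3 of \cite{ZLK}, but not among
(C1)--(C7). It is used tacitly in the last display of the proof of Theorem~1
there, and Remark~(1) below shows that it cannot be omitted.
\end{Remark}

\subsection{Asymptotic properties of $\hat\bB(s)$}

Weak convergence refers to the supremum norm on $[0,1]$, with outer
probability where needed.

\begin{theorem}\label{thm}
Under Assumptions \ref{A1}--\ref{A8}, the following hold.
\begin{enumerate}
\item[\textup{(i)}] There is a $p\times J$ matrix function $\mathbf R_n$,
depending on the data only through $\cS$, such that
$\sup_s|\mathbf R_n(s)|=o_p(1)$ and
\[
 \sqrt n\,\vect\Bigl(\hat\bB(s)-\bB(s)
 -\tfrac12\bigl[\ddot\bB(s)\mathbf U_2(s)+\mathbf R_n(s)\bigr]\mathbf H^2\Bigr),
 \qquad s\in[0,1],
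\]
converges weakly to a centered Gaussian process $G$ with continuous paths and
covariance function $\Sigma_\eta(s,t)\otimes\Omega_X^{-1}$.
\item[\textup{(ii)}] Uniformly in $s\in[0,1]$,
\begin{align*}
 E[\hat B_j(s)\mid\cS,\bX]-B_j(s)
 &=\tfrac12h_j^2\bigl[r(s,h_j)\ddot B_j(s)+o_p(1)\bigr],\\
 \Var[\hat B_j(s)\mid\cS,\bX]
 &=n^{-1}\bigl[\Sigma_{\eta,jj}(s,s)\Omega_X^{-1}+o_p(1)\bigr].
\end{align*}
For fixed $s\in(0,1)$, $r(s,h_j)=u_2(K)$ for all large $n$. Both formulas also
hold given $\cS$ alone, provided that $E\tr\hat\Omega^{-1}<\infty$ for
some~$n$.
\end{enumerate}
\end{theorem}

\begin{Remarks}
This is Theorem~1 of \cite{ZLK}, under weaker moment and bandwidth conditions.
The first three remarks explain where the printed statement has to be made
precise.

(1) Without \ref{A8} the theorem is false. Take $p=J=1$, $\bx_i=1$, $B_1=0$,
$\varepsilon_{i1}=0$ and $\eta_{i1}(s)=\xi_i\mathbf 1(s=1/2)$, with $\xi_i$
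standard normal. Use a uniform random grid, $M=n$ and $h=n^{-1/3}$. Then
(C1)--(C7) hold for, say, the Epanechnikov kernel; the classes in (C2) are
finite. The grid misses $1/2$ almost surely, so $\hat B_1\equiv0$, whereas
$G(1/2)$ would be standard normal. More generally, the left-hand side of
(\ref{decomp}), which is the estimator centered at its conditional mean, has
continuous paths. So does any weak limit of it, and a Gaussian process with
continuous paths has a continuous covariance function. Thus \ref{A8} is
necessary for that process to converge to $G$.

(2) The remainders in \cite{ZLK} are written as factors $1+o_p(1)$. This is
equivalent to our additive form wherever the leading coefficient is bounded
away from zero. Where that coefficient vanishes, the factor has to be read
additively. For example, if $B_1(s)=(s-1/2)^4$, then $\ddot B_1(1/2)=0$, but
(\ref{L}) and (\ref{uk}) below show that the bias at $1/2$ is
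$h^4[u_4(K)+o_p(1)]$. This is not zero, and it is not even $o_p(n^{-1/2})$
when $nh^8\to\infty$.

(3) Part (ii) is stated in \cite{ZLK} given $\cS$ alone. Our proviso only
ensures that this variance exists. If $E\tr\hat\Omega^{-1}=\infty$ for every
$n$, then either the minimizer of (\ref{ls}) fails to be unique with positive
probability, as happens with a binary covariate, or (\ref{var}) below shows
that the variance given $\cS$ is infinite wherever $v_j(s)>0$. The formulas
given $(\cS,\bX)$ hold in all cases.

(4) We bound the smoothed errors $Le_j$ by $O_p((Mh^2)^{-1/2})$, which is all
the theorem needs. We do not recover the sharper rate, or the smaller
bandwidths, that \cite{BHH,WH} obtain for sub-Gaussian errors. Nor do we treat
the alternative bandwidth condition (C7b) of \cite{ZLK}, which is not a
hypothesis of its Theorem~1.
\end{Remarks}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
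\section*{Appendix}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the supremum
norm on $[0,1]$, $\|\cdot\|_2$ for the norm of $L^2(\mathbb R)$, and
$\omega(f,\delta)=\sup_{|s-t|\le\delta}|f(s)-f(t)|$. Constants $C$ do not
depend on $n$ or $s$ and may change between occurrences.

Two textbook facts from \cite{VW} serve to unpack Assumption \ref{A2}.
\begin{enumerate}
\item[(F1)] If $\mathbb G_n$ is the empirical process of a Donsker class and
$\delta_n\to0$, then the supremum of $|\mathbb G_n(f-g)|$ over members $f,g$
of the class with $\Var(f-g)\le\delta_n^2$ is $o_p(1)$ (Section~2.1.2).
\item[(F2)] If bounded processes $Y_n$ on $[0,1]$ have convergent
finite-dimensional distributions, and $\omega(Y_n,\delta_n)=o_p(1)$ whenever
$\delta_n\to0$, then $Y_n$ converges weakly to a process with continuous paths
(Theorems 1.5.4 and 1.5.7, Addendum 1.5.8).
\end{enumerate}

\begin{lemma}\label{lem1}
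Let $g$ be Lipschitz on $\mathbb R$ and vanish outside $[-1,1]$. Let
$(\tau_m,\xi_m)$, $m=1,\ldots,M$, be pairwise independent random elements of
$[0,1]\times\mathbb R$ with $V=\sum_mE\xi_m^2<\infty$. Then, for every $h>0$,
the function $F(s)=\sum_m\xi_m\,g((\tau_m-s)/h)$ satisfies
\[
 E\sup_s|F(s)-EF(s)|^2\le\|g\|_2\,\|g'\|_2\,V .
\]
\end{lemma}

\begin{proof}
The function $f=F-EF$ is Lipschitz with compact support, so
\[
 f(s)^2=\int_{-\infty}^sff'-\int_s^\infty ff'\le\|f\|_2\,\|f'\|_2 .
\]
By Fubini's theorem, $f'$ is the centered version of
$-h^{-1}\sum_m\xi_m\,g'((\tau_m-s)/h)$. At each $s$ the variances of the
summands add, both in $f$ and in $f'$. Bounding them by second moments and
integrating over $s\in\mathbb R$ gives
\[
 E\|f\|_2^2\le h\,\|g\|_2^2\,V,\qquad E\|f'\|_2^2\le h^{-1}\|g'\|_2^2\,V .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem2}
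Under Assumptions \ref{A4}, \ref{A5} and \ref{A7}, there are events $\cE_n$,
determined by $\cS$, such that $P(\cE_n)\to1$ and, on $\cE_n$, for all $j$
and~$s$,
\begin{equation}\label{good}
 \hat D\ge c_0/2,\qquad |\hat u_k|\le C,\qquad
 \max_m|w_m|\le\frac C{Mh},\qquad \sum_m|w_m|\le C .
\end{equation}
Moreover, $\|\sum_mw_mt_m^2-r(\cdot,h)\|_\infty=o_p(1)$.
\end{lemma}

\begin{proof}
Fix $k\ge0$. For the random grid, $E\hat u_k=\mu_k$, and Lemma~\ref{lem1} with
$\tau_m=s_m$, $\xi_m=1$ and $g=g_k$ gives
$E\|\hat u_k-\mu_k\|_\infty^2\le C/(Mh^2)$. For the fixed grid, put $s_0=0$.
Each cell $[s_{m-1},s_m]$ has $\pi$-mass $1/M$, and $g_k((u-s)/h)$ varies over
it by at most $C(s_m-s_{m-1})/h$. Hence
$\|\hat u_k-\mu_k\|_\infty\le C/(Mh^2)$. In both cases, \ref{A7} and the
uniform continuity of $\pi$ give, uniformly in $s$,
\begin{equation}\label{uk}
 \hat u_k(s)=\mu_k(s)+o_p(1),\qquad \mu_k(s)=\pi(s)u_k(s,h)+o(1).
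\end{equation}
Since $|\mu_k|\le\|\pi\|_\infty$, Assumption \ref{A5} shows that the event
$\cE_n$ on which $\hat D\ge c_0/2$ and $\hat u_0\le2\|\pi\|_\infty$ for all $j$
and $s$ has probability tending to one. Now $|\hat u_k|\le\hat u_0$, so on
$\cE_n$ formula (\ref{L}) gives $|w_m|\le CK(t_m)/(Mh)$. This proves
(\ref{good}). Finally, insert (\ref{uk}) into the last identity of
(\ref{moments}). The denominators stay away from zero and the factors
$\pi(s)^2$ cancel, which leaves $r(s,h)+o_p(1)$ uniformly in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
By the law of large numbers, $\hat\Omega\to\Omega_X$ almost surely. We may
therefore work on the event that $\cE_n$ holds and $\hat\Omega$ is invertible.
We treat the three terms $LB_j$, $Le_j$ and $LZ_j$ of (\ref{decomp}) in turn,
and then compute the moments.

\medskip\noindent\emph{Step 1: the bias.}
When $|t_m|\le1$, Taylor's theorem gives
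\[
 \bigl|B_j(s_m)-B_j(s)-ht_m\dot B_j(s)-\tfrac12h^2t_m^2\ddot B_j(s)\bigr|
 \le\tfrac12h^2\omega(\ddot B_j,h).
\]
Summing against the weights and using (\ref{moments}) and Lemma~\ref{lem2},
we get
\begin{equation}\label{bias}
 LB_j-B_j=\tfrac12h^2\bigl[r(\cdot,h)\ddot B_j+R_{n,j}\bigr],
 \qquad\|R_{n,j}\|_\infty=o_p(1),
\end{equation}
where $R_{n,j}$ is determined by $\cS$. Set
$\mathbf R_n=[R_{n,1},\ldots,R_{n,J}]$ on $\cE_n$ and $\mathbf R_n=0$ elsewhere.
The $j$th block of the process in (i) is then the left-hand side of
(\ref{decomp}).

\medskip\noindent\emph{Step 2: the errors.}
Given $(\cS,\bX)$, the vectors $e_j(s_m)$ are centered and pairwise
independent, with covariance matrices $\sigma_j^2(s_m)\hat\Omega$. Apply
Lemma~\ref{lem1} conditionally to each coordinate, with $\tau_m=s_m$ and
$g=g_k$. For $k=0,1$,
\[
 E\bigl[\|T_ke_j\|_\infty^2\bigm|\cS,\bX\bigr]
 \le\frac{C\,\bar\sigma_j^2\tr\hat\Omega}{Mh^2}=o_p(1).
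\]
By (\ref{L}), (\ref{good}) and the conditional Markov inequality,
\[
 \|Le_j\|_\infty\le C\bigl(\|T_0e_j\|_\infty+\|T_1e_j\|_\infty\bigr)=o_p(1).
\]

\medskip\noindent\emph{Step 3: the curves.}
The variance of $x_{1l}[\eta_{1j}(s)-\eta_{1j}(t)]$ is
\[
 (\Omega_X)_{ll}\bigl[\Sigma_{\eta,jj}(s,s)-2\Sigma_{\eta,jj}(s,t)
 +\Sigma_{\eta,jj}(t,t)\bigr],
\]
which tends to zero uniformly as $|s-t|\to0$, by \ref{A8}. So \ref{A2} and (F1)
give $\omega(Z_j,\delta_n)=o_p(1)$ whenever $\delta_n\to0$. By (F2) and the
multivariate central limit theorem, $Z=(Z_1^T,\ldots,Z_J^T)^T$ converges weakly
to a continuous centered Gaussian process with covariance function
$\Sigma_\eta(s,t)\otimes\Omega_X$. The weights sum to one and vanish when
$|s_m-s|>h$, so (\ref{good}) gives
\[
 \|LZ_j-Z_j\|_\infty\le C\,\omega(Z_j,h)=o_p(1).
\]
By (\ref{decomp}) and Steps 1 and 2, the process in (i) thus equals
$(I_J\otimes\hat\Omega^{-1})Z+o_p(1)$, uniformly in $s$. Slutsky's lemma
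proves~(i).

\medskip\noindent\emph{Step 4: the conditional moments.}
It follows from (\ref{decomp}) that
\begin{equation}\label{var}
 E[\hat B_j(s)\mid\cS,\bX]=LB_j(s),\qquad
 \Var[\hat B_j(s)\mid\cS,\bX]=n^{-1}v_j(s)\hat\Omega^{-1},
\end{equation}
where
\[
 v_j(s)=\sum_{m,m'}w_mw_{m'}\Sigma_{\eta,jj}(s_m,s_{m'})
 +\sum_mw_m^2\sigma_j^2(s_m).
\]
The bias formula is now (\ref{bias}). By (\ref{moments}) and (\ref{good}), the
first sum differs from $\Sigma_{\eta,jj}(s,s)$ by at most
\[
 C\sup_{|u-s|\le h,\ |u'-s|\le h}
 \bigl|\Sigma_{\eta,jj}(u,u')-\Sigma_{\eta,jj}(s,s)\bigr|,
\]
which tends to zero uniformly in $s$. The second sum is at most
$C\bar\sigma_j^2/(Mh^2)=o_p(1)$. This proves the variance formula.

It remains to condition on $\cS$ alone. Neither $LB_j$ nor $v_j$ involves
$\bX$, which is independent of $\cS$. By (\ref{var}), it suffices to show that
$E\hat\Omega^{-1}\to\Omega_X^{-1}$. Suppose that $E\tr\hat\Omega^{-1}<\infty$
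at sample size $n_0$. For $n\ge n_0$, $\hat\Omega$ is the average of the
matrices $\hat\Omega_I=n_0^{-1}\sum_{i\in I}\bx_i\bx_i^T$ over all
$I\subset\{1,\ldots,n\}$ of size $n_0$. By convexity, $\tr\hat\Omega^{-1}$ is at
most the average of the variables $\tr\hat\Omega_I^{-1}$, which share one
integrable distribution. Hence $\hat\Omega^{-1}$ is uniformly integrable, and
its almost sure convergence to $\Omega_X^{-1}$ implies convergence of the
means. This proves~(ii).
\end{proof}

\end{document}
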